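\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CF}{\mathrm{CF}}
\newcommand{\NCF}{\mathcal{N}_{\CF}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pthree}{\boldsymbol{\Pi}_3^0}

\title[CF-normal, absolutely abnormal numbers: a short proof]{On continued fraction normal, absolutely abnormal numbers: a short proof of $D_2(\boldsymbol{\Pi}_3^0)$-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson, Mance, and Vandehey proved that the continued fraction normal numbers which are normal to no integer base form a $D_2(\Pthree)$-hard set, and that those which are not normal to one given base form a $D_2(\Pthree)$-complete set. We give a short proof of both statements. It rests on the observation that a single partial quotient, found by the pigeonhole principle, can force a long run of equal digits in any chosen base. No information about fractions with a prescribed denominator is needed, and the theorems of Birkhoff and Egorov replace all quantitative metric estimates.
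\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the set of irrationals in $(0,1)$. Each $x\in X$ has an infinite continued fraction (CF) expansion and an expansion in every integer base $b\ge 2$. The digits of these expansions are shifted by the maps $T_{\CF}(x)=1/x \bmod 1$ and $T_b(x)=bx \bmod 1$. Lebesgue measure $\lambda$ is invariant and ergodic for $T_b$, and the Gauss measure
\[
d\mu=\frac{dx}{(1+x)\log 2}
\]
is invariant and ergodic for $T_{\CF}$. A number is \emph{normal} in one of these systems if each finite word occurs in its expansion with the limiting frequency that the invariant measure prescribes. Write $\NCF$ and $\mathcal{N}_b$ for the sets of normal numbers; they contain no rationals. A number is \emph{absolutely normal} if it lies in every $\mathcal{N}_b$ and \emph{absolutely abnormal} if it lies in none.

Cassels \cite{Cassels} and Schmidt \cite{Schmidt} showed that normality to one base need not imply normality to another. Bugeaud \cite[Problem 10.51]{Bugeaud} asked whether a CF-normal number can fail to be normal to some base, or even to every base. Vandehey \cite{V16} answered both questions positively under the generalized Riemann hypothesis. Jackson, Mance, and Vandehey \cite{JMV} removed the hypothesis, obtaining the following as a consequence of their main theorem.

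\begin{cor}\label{cor:main}
There are uncountably many CF-normal, absolutely abnormal numbers.
\end{cor}

Their theorem concerns the Borel hierarchy. A set is $\Pthree$ if it is a countable intersection of $F_\sigma$ sets, and it is $D_2(\Pthree)$ if it is the difference of two $\Pthree$ sets. Given such a class $\Gamma$, a set $Y\subseteq\mathbb{R}$ is \emph{$\Gamma$-hard} if every $\Gamma$ subset of a zero-dimensional Polish space is the preimage of $Y$ under a continuous map. It is \emph{$\Gamma$-complete} if it also belongs to $\Gamma$. Among the sets known to be $\Pthree$-complete are:
\begin{itemize}
\item each $\mathcal{N}_b$, by Ki and Linton \cite{KL};
\item the set of absolutely normal numbers, by Becher, Heiber, and Slaman \cite{BHS};
\item $\NCF$, by Airey, Jackson, Kwietniak, and Mance \cite{AJKM}.
\end{itemize}

The purpose of this paper is to give a short proof of the main theorem of \cite{JMV}.

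\begin{thm}[Jackson, Mance, and Vandehey]\label{thm:main}
The set $\NCF\setminus\bigcup_{b\ge2}\mathcal{N}_b$ is $D_2(\Pthree)$-hard. For each $b\ge 2$, the set $\NCF\setminus\mathcal{N}_b$ is $D_2(\Pthree)$-complete.
\end{thm}

Corollary \ref{cor:main} follows because countable sets are $F_\sigma$.

The proof in \cite{JMV}, which is the only earlier one we know, builds numbers having infinitely many convergents with prime power denominators. It must therefore find fractions with a prescribed denominator whose CF expansion and binary expansion are both nearly normal. This takes a splitting argument with Farey fractions, a large deviation bound for CF digits, distributional results on the lengths and denominators of continued fractions, and counting estimates of Copeland--Erd\H{o}s type.

Our proof never prescribes a denominator and uses none of these tools. Apart from elementary facts about continued fractions, it needs only the ergodic theorem, Egorov's theorem, Weyl's criterion for normality, and one standard $\Pthree$-complete set. It also treats all bases alike, so that a single map proves every case of the theorem.

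\begin{thm}\label{thm:reduction}
There is a continuous map $\phi:\N^\N\times\N^\N\to X$ such that:
\begin{enumerate}
\item $\phi(\alpha,\beta)$ is CF-normal if and only if $\alpha(i)\to\infty$;
\item if $\beta(i)\not\to\infty$, then $\phi(\alpha,\beta)$ is absolutely abnormal;
\item if $\alpha(i)\to\infty$ and $\beta(i)\to\infty$, then $\phi(\alpha,\beta)$ is absolutely normal.
\end{enumerate}
\end{thm}

The paper \cite{JMV} also has results that separate integer bases from one another, and a result on fractions with a fixed denominator. We do not reprove those.

\subsection{Blocks and systems}

We put $\N=\{1,2,\dots\}$. A \emph{block} is a nonempty finite sequence $B$ of positive integers, regarded as CF digits, and $|B|$ is its length. Juxtaposition denotes concatenation, and $(1)^r$ is the block of $r$ ones. The \emph{cylinder} $C_B$ is the set of $x\in X$ whose CF expansion begins with $B$. A \emph{system} is an index $\sigma\in\{\CF,2,3,\dots\}$; it has a map $T_\sigma$ and a set $\mathcal{N}_\sigma$ of normal numbers.

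\section{An outline of the proof of Theorem \ref{thm:main}}

We write out the CF expansion of $\phi(\alpha,\beta)$ in stages. Each stage is assigned an index $i$ and a base $b$, and appends three things:
\begin{enumerate}
\item[(A)] a long stretch of digits copied from a typical point of the current cylinder;
\item[(B)] a run of ones, of relative length about $1/\alpha(i)$;
\item[(C)] one large digit, which forces a run of equal base-$b$ digits of relative length comparable to $1/\beta(i)$.
\end{enumerate}
Runs whose relative length does not tend to zero destroy normality. If both $\alpha$ and $\beta$ tend to infinity, then (B) and (C) are negligible in every system, and (A) makes the number normal. Step (C) adds only one CF digit, so it is negligible for CF-normality whatever $\beta$ may be.

The new ingredient is (C). Suppose the current block $B$ has denominator $q$. The cylinders $C_{Ba}$ with $M\le a<2M$ together fill an interval of length about $1/(Mq^2)$, so one of them contains in its closure a fraction $c/b^k$ with $b^k$ about $Mq^2$. That one cylinder has length only about $1/(M^2q^2)$. Its points therefore agree with $c/b^k$ for about $\log_b M$ places beyond the $k$th. The fraction need not be a convergent of these points, and we never have to examine the rest of its CF expansion.

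The surrounding scheme has several sources. The use of two sequences to govern runs of ones and runs of base-$b$ digits is taken from \cite{JMV}, as is the triangular scheduling of the bases. Spoiling every base by close $b$-adic approximations goes back at least to Martin \cite{Martin}, and doing so by inserting a sparse set of CF digits is Vandehey's idea \cite{V16}. Step (A) is a soft version of the measure arguments by which Scheerer \cite{Scheerer} and Becher and Yuhjtman \cite{BY} construct numbers normal in all systems. Proposition \ref{prop:glue} is a concatenation argument of a familiar kind; compare \cite{AJKM}.

\section{Preliminaries}

\subsection{Facts about continued fractions}

The standard facts used here, including the ergodicity statements above, are in \cite[Chapters 2 and 3]{EW}. For a block $B=a_1\dots a_n$, let $p_j/q_j$ be its convergents and put $q(B)=q_n$. The recurrence $q_{j+1}=a_{j+1}q_j+q_{j-1}$, with $q_{-1}=0$ and $q_0=1$, gives $q_{j+2}\ge 2q_j$ and
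\begin{equation}\label{eq:q}
a\,q(B)\le q(Ba)\le 2a\,q(B)\quad(a\in\N),\qquad q(B)\ge 2^{(|B|-1)/2}.
\end{equation}
The map $T_{\CF}^{n}:C_B\to X$ is a bijection with inverse
\[
\psi_B(y)=\frac{p_n+p_{n-1}y}{q_n+q_{n-1}y}.
\]
Since $|\psi_B'(y)|=(q_n+q_{n-1}y)^{-2}$, we have
\begin{equation}\label{eq:derivative}
\frac1{4q(B)^2}\le|\psi_B'(y)|\le\frac1{q(B)^2}\qquad(0\le y\le1).
\end{equation}
Thus $C_B$ is the set of irrationals in the closed interval $I_B=\psi_B([0,1])$, and
\begin{equation}\label{eq:length}
\frac1{4q(B)^2}\le\lambda(C_B)=\lambda(I_B)\le\frac1{q(B)^2}.
\end{equation}
Note also that $I_{Ba}=\psi_B\bigl([\frac1{a+1},\frac1a]\bigr)$.

\subsection{Facts about base-$b$ expansions}

The next lemma carries out step (C).

\begin{lem}\label{lem:digit}
Let $B$ be a block, let $q=q(B)$, and let $b\ge2$ and $M\ge1$ be integers. There are positive integers $a<2M$ and $k\le\log_b(Mq^2)+4$ such that, for every $x\in C_{Ba}$, the $k$th base-$b$ digit of $x$ is followed by a run of at least $\log_bM-5$ equal digits.
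\end{lem}

\begin{proof}
Let $k$ be least with $b^k\ge 8Mq^2$. Then $b^k\le 8bMq^2\le b^4Mq^2$. The intervals $I_{Ba}$ with $M\le a<2M$ have union $\psi_B\bigl([\frac1{2M},\frac1M]\bigr)$. By \eqref{eq:derivative}, this is a closed interval of length at least $1/(8Mq^2)\ge b^{-k}$. Hence one of these $I_{Ba}$ contains a point $c/b^k$ with $c\in\mathbb{Z}$. For $x\in C_{Ba}$, \eqref{eq:length} and \eqref{eq:q} give
\[
|b^kx-c|\le\frac{b^k}{q(Ba)^2}\le\frac{b^4Mq^2}{M^2q^2}\le b^{-r},\qquad\text{where } r=\lfloor\log_bM\rfloor-4.
\]
So the digits of $x$ in places $k+1,\dots,k+r$ are all $0$ or all $b-1$. (If $r\le0$, there is nothing to prove.)
\end{proof}

\section{Criteria for normality and non-normality}

\subsection{Long runs}

\begin{lem}\label{lem:runs}
Fix a system $\sigma$, a digit $d$, and $\epsilon>0$. Suppose there are pairs $(k,r)$, with $r\ge\epsilon k$ and $r$ arbitrarily large, such that the expansion of $x$ has the digit $d$ in places $k+1,\dots,k+r$. Then $x\notin\mathcal{N}_\sigma$.
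\end{lem}

\begin{proof}
Let $\rho<1$ be the frequency of $d$ in a normal expansion. If $x$ were normal, these $r$ places would contain $\rho r+o(k+r)=\rho r+o(r)$ copies of $d$. They contain $r$ copies.
\end{proof}

\subsection{Typical points of a cylinder}

The \emph{test functions} of the system $\CF$ are the functions $f=\mathbf{1}_{C_A}-\mu(C_A)$, where $A$ is a block. Those of the system $b$ are the functions $f(y)=e^{2\pi ihy}$, where $h$ is a nonzero integer. There are countably many in all. Each satisfies $|f|\le1$ and has mean zero for the invariant measure of its system. When a system $\sigma$ and one of its test functions $f$ are understood, we write
\[
S(x;u,v)=\sum_{u\le j<v}f(T_\sigma^jx).
\]
For $x\in X$ we then have
\begin{equation}\label{eq:test}
x\in\mathcal{N}_\sigma\iff S(x;0,n)=o(n)\text{ for every test function of }\sigma.
\end{equation}
For $\CF$ this is the definition. For a base $b$ it combines Weyl's criterion with the fact that $x\in\mathcal{N}_b$ exactly when $(b^jx)_{j\ge 0}$ is uniformly distributed modulo $1$; see \cite[Chapter 1, Theorems 2.1 and 8.1]{KN}.

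We measure roughly how many digits a block determines in each system by
\[
L_{\CF}(B)=|B|,\qquad L_b(B)=\left\lceil\log_b\bigl(4q(B)^2\bigr)\right\rceil .
\]
These are positive integers, and they do not decrease when $B$ is extended.

\begin{lem}\label{lem:depth}
Let $\sigma$ be a system, $B$ a block, and $L=L_\sigma(B)$.
\begin{enumerate}
\item For each test function $f$ of $\sigma$ there is a constant $K$, independent of $B$, such that
\[
\sum_{0\le j<L}|f(T_\sigma^jx)-f(T_\sigma^jy)|\le K\qquad\text{for all }x,y\in C_B.
\]
\item For each measurable $E\subseteq X$, we have $\lambda(C_B\cap T_\sigma^{-L}E)\le4\lambda(E)\lambda(C_B)$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $\sigma=\CF$. If $f=\mathbf{1}_{C_A}-\mu(C_A)$, the terms with $j\le L-|A|$ vanish, so we may take $K=|A|$. The set in (2) is $\psi_B(E)$, and the bound follows from \eqref{eq:derivative} and \eqref{eq:length}.

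Now let $\sigma=b$. By \eqref{eq:length}, we have $1\le b^L\lambda(I_B)\le4b$. For $f(y)=e^{2\pi ihy}$, the sum in (1) is at most $2\pi|h|\sum_{j<L}b^j|x-y|\le8\pi b|h|$. For (2), the set $T_b^{-L}E$ occupies the proportion $\lambda(E)$ of each interval $[c/b^L,(c+1)/b^L]$ in $[0,1]$. Those intervals that meet $I_B$ have total length at most $\lambda(I_B)+2b^{-L}\le3\lambda(I_B)$.
\end{proof}

We can now select a point in each cylinder whose later digits become normal at a rate independent of the cylinder.

\begin{lem}\label{lem:typical}
There are points $x_B\in C_B$, one for each block $B$, with the following property. For every system $\sigma$, test function $f$ of $\sigma$, and $\epsilon>0$, there is an $N$ such that
\[
\bigl|S\bigl(x_B;L_\sigma(B),L_\sigma(B)+n\bigr)\bigr|\le\epsilon n+N\qquad\text{for all blocks $B$ and all $n\ge0$.}
\]
\end{lem}

\begin{proof}
For each of the countably many pairs $(\sigma,f)$, Birkhoff's ergodic theorem gives $S(y;0,n)/n\to0$ for $\lambda$-almost every $y$. (The measures $\mu$ and $\lambda$ have the same null sets.) By Egorov's theorem, the convergence is uniform outside a set $E_{\sigma,f}\subseteq X$ of arbitrarily small measure. Choose these sets so that $\sum_{\sigma,f}\lambda(E_{\sigma,f})<1/4$.

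By Lemma \ref{lem:depth}(2), the sets $T_\sigma^{-L_\sigma(B)}E_{\sigma,f}$ do not cover $C_B$. Let $x_B$ be a point of $C_B$ outside all of them. Given $\sigma$, $f$, and $\epsilon$, take $N$ such that $|S(y;0,n)|\le\epsilon n$ for all $y\notin E_{\sigma,f}$ and $n\ge N$. For $n<N$ the sum is at most $N$ in absolute value. Now put $y=T_\sigma^{L_\sigma(B)}x_B$.
\end{proof}

The points $x_B$ are fixed for the rest of the paper.

\subsection{Normality and concatenating blocks}

\begin{prop}\label{prop:glue}
Let $B_1,P_1,B_2,P_2,\dots$ be prefixes of the CF expansion of $x\in X$, each a prefix of the next, such that $x_{B_s}\in C_{P_s}$ for all $s$. If $\sigma$ is a system for which
\begin{equation}\label{eq:ratios}
\frac{L_\sigma(B_s)}{L_\sigma(P_s)}\to0\qquad\text{and}\qquad\frac{L_\sigma(B_{s+1})}{L_\sigma(P_s)}\to1,
\end{equation}
then $x\in\mathcal{N}_\sigma$.
\end{prop}

\begin{proof}
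Fix a test function of $\sigma$. Put $\ell_s=L_\sigma(B_s)$ and $m_s=L_\sigma(P_s)$. Then $1\le\ell_s\le m_s\le\ell_{s+1}$, and both sequences tend to infinity by \eqref{eq:ratios}. For large $n$, define $s$ by $\ell_s<n\le\ell_{s+1}$, and let $n'=\min(n,m_s)$. Both $x$ and $x_{B_s}$ lie in $C_{P_s}$, so Lemma \ref{lem:depth}(1) gives
\[
|S(x;\ell_s,n)|\le|S(x_{B_s};\ell_s,n')|+K+(n-n').
\]
The first term on the right is $o(n)$ by Lemma \ref{lem:typical}. The last is zero unless $n>m_s$, in which case it is at most $\ell_{s+1}-m_s=o(m_s)=o(n)$. Hence $S(x;\ell_s,n)=o(n)$.

The same estimate with $\ell_s$ in the role of $n$ reads $S(x;\ell_{s-1},\ell_s)=o(\ell_s)$. Also, $|S(x;0,\ell_{s-1})|\le\ell_{s-1}=o(m_{s-1})=o(\ell_s)$. Adding the three sums gives $S(x;0,n)=o(n)$, and \eqref{eq:test} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:reduction}}

\subsection{Initial set-up}

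List the pairs $(i,b)$ with $2\le b\le i$ in lexicographic order as $(i_s,b_s)$, $s\in\N$. Then $i_s\to\infty$, and each base is paired with all but finitely many indices $i$. Note that a sequence in $\N^\N$ fails to tend to infinity exactly when it takes some value infinitely often.

\subsection{Constructing the blocks}

Let $\alpha,\beta\in\N^\N$. Start with the one-digit block $B_1=1$. Given $B_s$, proceed as follows.
\begin{enumerate}
\item[(A)] Put $n_s=s\,|B_s|\,q(B_s)$, and let $P_s$ consist of the first $n_s$ CF digits of $x_{B_s}$.
\item[(B)] Put $r_s=\lceil n_s/\alpha(i_s)\rceil$, and let $Q_s=P_s(1)^{r_s}$.
\item[(C)] Put $M_s=\lceil q(Q_s)^{1/\beta(i_s)}\rceil$, and let $B_{s+1}=Q_sa$, where $a$ is the least digit satisfying Lemma \ref{lem:digit} for the block $Q_s$, the base $b_s$, and $M=M_s$.
\end{enumerate}
Since $x_{B_s}\in C_{B_s}$ and $n_s\ge|B_s|$, each of $B_s,P_s,Q_s,B_{s+1}$ is a prefix of the next, and their lengths tend to infinity. Let $x=\phi(\alpha,\beta)$ be the irrational number whose CF expansion extends them all.

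The block $B_s$ depends only on the coordinates of $\alpha$ and $\beta$ with index at most $i_s$, and $\lambda(I_{B_s})\to0$. Hence $\phi$ is continuous.

\subsection{Checking the construction}

\emph{Part (1).} Suppose $\alpha(i)\to\infty$. Then $r_s=o(n_s)$. We have $|B_s|\le n_s/s$, $|P_s|=n_s$, and $|B_{s+1}|=n_s+r_s+1$. So \eqref{eq:ratios} holds for $\sigma=\CF$, and $x\in\NCF$ by Proposition \ref{prop:glue}.

Suppose instead that $\alpha$ takes a value $g$ infinitely often. Then for infinitely many $s$, the first $n_s$ CF digits of $x$ are followed by at least $n_s/g$ ones. By Lemma \ref{lem:runs}, $x\notin\NCF$.

\smallskip
\emph{Part (2).} Suppose $\beta$ takes a value $g$ infinitely often, and fix a base $b$. There are infinitely many $s$ with $b_s=b$ and $\beta(i_s)=g$. For such an $s$ put $q=q(Q_s)$, so that $q^{1/g}\le M_s\le q$. By Lemma \ref{lem:digit}, the base-$b$ expansion of $x$ has a run of $r$ equal digits after place $k$, where
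\[
k\le3\log_bq+4\qquad\text{and}\qquad r\ge\frac{\log_bq}{g}-5.
\]
Since $q\to\infty$ with $s$, we have $r\to\infty$, and eventually $r\ge k/(4g)$. Infinitely many of these runs use the same digit, so $x\notin\mathcal{N}_b$ by Lemma \ref{lem:runs}.

\smallskip
\emph{Part (3).} Suppose $\alpha(i)\to\infty$ and $\beta(i)\to\infty$. We have $q(B_s)\le n_s$, while \eqref{eq:q} gives $\log_2q(P_s)\ge(n_s-1)/2$. Therefore
\[
\log q(B_s)=o(\log q(P_s))\qquad\text{and}\qquad r_s=o(n_s)=o(\log q(P_s)).
\]
Again by \eqref{eq:q},
\[
q(Q_s)\le2^{r_s}q(P_s)\qquad\text{and}\qquad q(B_{s+1})\le4M_s\,q(Q_s)\le8\,q(Q_s)^{1+1/\beta(i_s)}.
\]
As $q(P_s)\le q(B_{s+1})$, it follows that $\log q(B_{s+1})/\log q(P_s)\to1$. For every base $b$ we have $L_b(B)=2\log_bq(B)+O(1)$, so \eqref{eq:ratios} holds for $\sigma=b$. By Proposition \ref{prop:glue}, $x$ is absolutely normal. \qed

\section{Proof of Theorem \ref{thm:main}}

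We use the standard fact that $\mathcal{C}=\{\alpha\in\N^\N:\alpha(i)\to\infty\}$ is $\Pthree$-complete \cite[Section 23.A]{Kechris}. In particular, every $\Pthree$ subset of a zero-dimensional Polish space is a continuous preimage of $\mathcal{C}$.

Let $Y$ be either $\NCF\setminus\bigcup_{b\ge2}\mathcal{N}_b$ or $\NCF\setminus\mathcal{N}_b$ for a fixed $b$. By Theorem \ref{thm:reduction},
\[
\phi(\alpha,\beta)\in Y\iff\alpha\in\mathcal{C}\text{ and }\beta\notin\mathcal{C}.
\]
Let $A_1,A_2$ be $\Pthree$ subsets of a zero-dimensional Polish space $Z$, and choose continuous maps $F_1,F_2:Z\to\N^\N$ with $A_j=F_j^{-1}(\mathcal{C})$. Then $A_1\setminus A_2$ is the preimage of $Y$ under the continuous map $z\mapsto\phi(F_1(z),F_2(z))$. So $Y$ is $D_2(\Pthree)$-hard.

Finally, \eqref{eq:test} gives
\[
\mathcal{N}_\sigma=\bigcap_f\ \bigcap_{k\in\N}\ \bigcup_{N\in\N}\ \bigcap_{n\ge N}\bigl\{x\in X:|S(x;0,n)|\le n/k\bigr\},
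\]
where $f$ runs over the test functions of $\sigma$. The sets in braces are closed in $X$, and $X$ is a $G_\delta$ subset of $\mathbb{R}$. Thus every $\mathcal{N}_\sigma$ is $\Pthree$. Hence $\NCF\setminus\mathcal{N}_b$ belongs to $D_2(\Pthree)$, and it is complete for that class. \qed

\end{document}
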